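\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Bas}{\mathrm{Bas}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem*{nnclaim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Universal Radon--Nikod\'ym spaces]{Universal Radon--Nikod\'ym spaces and the complexity of the Zoo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which classes of separable Banach spaces embed into a single separable space with the Radon--Nikod\'ym property (RNP). For a combinatorial Banach space, the RNP amounts to containing no copy of $c_0$. We prove the following:

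(1) Every analytic class of separable spaces with the RNP embeds isometrically into one separable space with the RNP. In particular, the class of such spaces is strongly bounded.

(2) An arbitrary class admits such a universal space if, and only if, its dentability indices have a countable upper bound.

(3) The Schur property and $\ell_1$-saturation of a combinatorial space $X_{\mc F}$ are $\mathbf\Pi^1_2$-complete properties of the family $\mc F$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc F$ be a hereditary family of finite sets covering $\NN=\{1,2,\dots\}$. The \emph{combinatorial space} $X_{\mc F}$ is the completion of $c_{00}$ under the norm
\[ \|x\|_{\mc F}=\sup_{F\in\mc F}\sum_{k\in F}|x(k)|. \]
Borodulin-Nadzieja, Farkas, Jachimek and Pelczar-Barwacz \cite{Zoo} explored this ``Zoo'' of spaces for non-compact $\mc F$. One of their themes is universality: they built a family which contains all the others and generates Pe\l czy\'nski's universal space \cite{Pel}. Another is the search for structure theorems describing the properties
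\[ \text{Schur property}\ \Longrightarrow\ \ell_1\text{-saturation}\ \Longrightarrow\ \text{no copies of }c_0. \]

These themes meet in a classical question. When can a collection of spaces with a given property be placed inside one separable space which still has that property? For $X_{\mc F}$, the last property above is equivalent to bounded completeness of the basis, and hence to the Radon--Nikod\'ym property (RNP). We answer the question for the RNP, and we do so for arbitrary separable spaces.

\smallskip
Some restriction on the collection is needed. Bourgain \cite{Bou} showed that a separable space containing all separable reflexive spaces contains $C[0,1]$. Bossard \cite{Bos} placed this phenomenon in the standard Borel space $\SB$ of closed subspaces of $C(2^\NN)$. The spaces embeddable into a fixed separable space form an analytic set. On the other hand, the following five classes are coanalytic and not analytic: reflexive spaces, spaces with separable dual, non-universal spaces, spaces not containing $\ell_1$, and spaces with the RNP.

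Argyros and Dodos \cite{AD} called a class \emph{strongly bounded} if each of its analytic subclasses embeds isomorphically into one of its members. They proved this for several classes of spaces with bases. The first two classes on Bossard's list were shown to be strongly bounded by Dodos and Ferenczi \cite{DF}, with isometric versions due to Kurka \cite{Ku1,Ku2}. Dodos \cite{Dod} treated the third class, as well as the spaces not containing $c_0$; see also \cite{DLA}. Thus an analytic class of spaces with the RNP was known to embed into a separable space without copies of $c_0$. To our knowledge, it was not known whether the RNP itself can be kept. Our main result says that it can.

\begin{thm}\label{main}
Let $\mc A\subseteq\SB$ be an analytic set of spaces with the RNP. Then there is a separable $\mc L_\infty$-space with the RNP which contains an isometric copy of every member of $\mc A$.
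\end{thm}

This gives a complete answer to the universality question in terms of the dentability index $D(X)$, recalled in Section \ref{classes}.

\begin{thm}\label{index}
For any class $\mc C\subseteq\SB$, the following are equivalent:
\begin{itemize}
\item[(i)] Some separable space with the RNP contains isomorphic copies of all members of $\mc C$.
\item[(ii)] $\sup\{D(X):X\in\mc C\}<\omega_1$.
\item[(iii)] $\mc C$ is contained in an analytic set of spaces with the RNP.
\item[(iv)] Some separable $\mc L_\infty$-space with the RNP contains isometric copies of all members of $\mc C$.
\end{itemize}
\end{thm}

In particular, there are separable spaces $Z_\alpha$, $\alpha<\omega_1$, such that a separable space has the RNP exactly when it is isometric to a subspace of some $Z_\alpha$.

The absence of $c_0$ in $X_{\mc F}$ is thus a coanalytic condition, graded by an ordinal index with a universal space at each level. The authors of \cite{Zoo} doubted that $\ell_1$-saturation has a satisfactory description in terms of $\mc F$. We confirm this, and we show that their criterion for the Schur property has the lowest possible complexity. Let $\mathrm{FHC}$ be the compact space of all hereditary covers of $\NN$ by finite sets.

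\begin{thm}\label{zoo}
The subsets
\[ \{\mc F:X_{\mc F}\text{ has the Schur property}\}\subseteq\{\mc F:X_{\mc F}\text{ is $\ell_1$-saturated}\} \]
of $\mathrm{FHC}$ are $\mathbf\Pi^1_2$-complete, and no $\mathbf\Sigma^1_2$ set lies between them.
\end{thm}

For the Schur property in $\SB$, $\mathbf\Pi^1_2$-completeness is a theorem of Kurka \cite{Ku3}. Our proof carries his coding over to families of finite sets.

\smallskip
In Section \ref{classes} we collect the background and, following Dodos, reduce Theorem \ref{main} to spaces with bases.

\smallskip
In Section \ref{certificates} we show that the usual method of arranging bases along the branches of a tree can destroy the RNP, whatever norm is put on the tree. To avoid this, we attach to each space countably many functionals and ordinals which certify its RNP.

\smallskip
In Section \ref{tree}, the main section, we build a tree whose branches reveal these certificates together with the bases. A divergent martingale in the resulting space can be lifted to one that moves along a random branch. The certificates then turn it into a decreasing sequence of ordinals.

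\smallskip
In Section \ref{back} we prove Theorem \ref{zoo}, and in Section \ref{questions} we list some open problems.

\section{Classes of Banach spaces}\label{classes}

All spaces are real. We regard $\RR^m$ as the span of $e_1,\dots,e_m$ in $c_{00}$, and we write $P_A$ for the coordinate projection onto a set $A$. The initial segment of length $n$ of a sequence $\sigma$ is $\sigma|n$. For descriptive set theory we refer to \cite{Kec}.

\subsection{The RNP and the dentability index}
We use the following standard facts (see \cite{DU}). A space $X$ has the RNP iff every uniformly bounded $X$-valued martingale converges a.e., or equivalently in $L_1$. It suffices to test martingales on the dyadic filtration of $[0,1]$. The RNP fails iff there are a nonempty bounded $A\subseteq X$ and $\delta>0$ such that
\begin{equation}\label{nondent}
x\in\overline{\conv}\{x'\in A:\|x'-x\|\geq\delta\}\quad\text{for every }x\in A.
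\end{equation}
The RNP passes to subspaces and $\ell_1$-sums, and it is a three-space property (see \cite{CG}).

For $A\subseteq X$, let $d_\eps(A)$ be obtained from $A$ by removing every open half-space which meets $A$ in a set of diameter at most $\eps$. We iterate $d_\eps$, taking intersections at limit stages, as we do for all derivations below. Let $D(X,\eps)$ be the least $\alpha$ with $d_\eps^\alpha(B_X)=\emptyset$, or $\infty$ if there is none, and put $D(X)=\sup_{\eps>0}D(X,\eps)$. If $X$ is separable and has the RNP, then $D(X)<\omega_1$. If $X$ embeds isomorphically into $Z$, then $D(X)\leq D(Z)$. See \cite{Lan} for indices of this kind.

\begin{lem}\label{borel}
For $\alpha<\omega_1$, the class $\{X\in\SB:D(X)\leq\alpha\}$ is contained in a Borel set of spaces with the RNP.
\end{lem}

\begin{proof}
Choose $x_n=x_n(X)$, Borel in $X$, so that $(x_n)$ is a dense sequence in $B_X$. For rational $\eps>0$ and $E\subseteq\NN$ put
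\[ E'=\big\{n\in E:x_n\in\overline{\conv}\{x_m:m\in E,\ \|x_m-x_n\|>\eps\}\big\}. \]
The iterates $E^\beta$ of $E^0=\NN$, $\beta<\omega_1$, are Borel functions of $X$. So the set $\mc B$ of those $X$ for which $E^\alpha=\emptyset$ for every rational $\eps$ is Borel.

If $n\in E'$, then each open half-space containing $x_n$ contains some $x_m$ with $m\in E$ and $\|x_m-x_n\|>\eps$. By induction, $\{x_n:n\in E^\beta\}\subseteq d^\beta_\eps(B_X)$. Hence $D(X)\leq\alpha$ implies $X\in\mc B$.

If $X$ fails the RNP, take $A\subseteq\frac12B_X$ and $\delta$ as in \eqref{nondent}. The open set $U=A+\{z:\|z\|<1/2\}$ also satisfies \eqref{nondent}. For $\eps<\delta$, the nonempty set $E=\{n:x_n\in U\}$ therefore satisfies $E'=E$, and so $X\notin\mc B$.
\end{proof}

Theorem \ref{index} follows from Theorem \ref{main}. Indeed, (i)$\to$(ii) holds by the properties of $D$ listed above, (ii)$\to$(iii) is Lemma \ref{borel}, (iii)$\to$(iv) is Theorem \ref{main}, and (iv)$\to$(i) is trivial.

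\subsection{Reduction to spaces with bases}
The next theorem combines \cite[Theorem 2.1]{BP}, \cite{JRZ} and \cite[Theorem 16]{Dod}.

\begin{thm}[Bourgain--Pisier; Johnson--Rosenthal--Zippin; Dodos]\label{BP}
Every separable space $X$ is contained isometrically in a separable $\mc L_\infty$-space $\mc L[X]$ such that $\mc L[X]/X$ has the RNP. The space $\mc L[X]$ has a Schauder basis, and the set
\[ \{(X,Y)\in\SB\times\SB:Y\text{ is isometric to }\mc L[X]\} \]
is analytic.
\end{thm}

For a normalized sequence $y=(y_n)$ in $C(2^\NN)$, let $[y]$ be its closed linear span. For $a\in c_{00}$ put
\[ p_y(a)=\max\Big\{\Big\|\sum_{n\in I}a(n)y_n\Big\|:I\subseteq\NN\text{ is an interval}\Big\}. \]
Then $\|a\|_\infty\leq p_y(a)\leq\|a\|_1$. For $K\in\NN$, let $\Bas_K$ be the Polish space of those $y$ for which $p_y(a)\leq K\|\sum_n a(n)y_n\|$ for all $a$. If $y\in\Bas_K$, then $[y]$ is isomorphic to the completion of $(c_{00},p_y)$.

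\begin{thm}\label{bases}
Let $\mc G\subseteq\Bas_K$ be nonempty and analytic, and suppose that $[y]$ has the RNP for every $y\in\mc G$. Then some separable space with the RNP contains an isometric copy of $[y]$ for every $y\in\mc G$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{bases}]
Let $\mc G_K$ consist of those $y\in\Bas_K$ for which $[y]$ is isometric to $\mc L[X]$ for some $X\in\mc A$. This set is analytic, because $y\mapsto[y]$ is Borel. All these spaces $[y]$ have the RNP by the three-space property. Every $X\in\mc A$ embeds isometrically into $[y]$ for some $K$ and some $y\in\mc G_K$.

Apply Theorem \ref{bases} to each nonempty $\mc G_K$, and let $W$ be the $\ell_1$-sum of the resulting spaces. Then $\mc L[W]$ is as required.
\end{proof}

We fix $K$ and $\mc G$ as in Theorem \ref{bases} until the end of Section \ref{tree}.

\section{Certificates for the Radon--Nikod\'ym property}\label{certificates}

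\subsection{What can go wrong on a tree}
The amalgamations of \cite{AD} start from a \emph{Schauder tree basis}. This is a family of vectors $e_t$ indexed by a tree, such that every branch spans a copy of a space from the given class. The following example shows that the RNP may already be lost at this stage.

\begin{exa}\label{james}
Let $(b_n)$ be a normalized basis of the James space with bounded partial sums $b_1+\dots+b_n$. For $\sigma\in\{\pm1\}^\NN$ and $a\in c_{00}$ put
\[ \Big\|\sum_n a(n)e_{\sigma|n}\Big\|=\max_{j\leq k}\Big(\Big\|\sum_{j\leq i<k}\sigma(i+1)a(i)b_i\Big\|+|a(k)|\Big). \]
For $a\in\RR^n$ the maximum is attained with $k\leq n$, so it depends only on $\sigma|n$. Thus the definition is consistent. Every branch spans a copy of the James space, which has the RNP. However, for the coin-tossing measure,
\[ M_n(\sigma)=\sum_{i\leq n}\sigma(i+1)e_{\sigma|i} \]
is a bounded martingale whose increments have norm $1$. So every Banach space containing these vectors $e_t$, with these norms along the branches, fails the RNP.
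\end{exa}

The trouble is that the node $\sigma|i$ does not know which of $\pm e_{\sigma|i}$ plays the role of $b_i$. We now isolate the information that a node needs.

\subsection{Certificates}
Let $V$ be the set of rational vectors in $c_{00}$, and let $\Lambda=V\times\NN\times\NN$.

\begin{df}
A \emph{certificate} for $y\in\Bas_K$ is a pair $(f,\rho)$ with the following properties. First, $f=(f_\lambda)_{\lambda\in\Lambda}$ is a family of linear functionals on $c_{00}$ with $|f_\lambda|\leq p_y$. Second, $\rho:\Lambda\to\omega_1$. Third, for all $a,b\in V$ and $k,l\in\NN$,
\[\tag{C}
\left.\begin{array}{c}p_y(a)\leq2,\quad p_y(b-a)>1/l,\\[2pt] f_{a,k,l}(b-a)>-2^{-k}\end{array}\right\}\ \Longrightarrow\ \rho(b,k+1,l)<\rho(a,k,l).
\]
\end{df}

A certificate is a ranked winning strategy in a variant of the point--slice game of Deville and Matheron \cite{DM}. It will be essential that the depth $2^{-k}$ of the slice does not depend on $a$ or $y$. We obtain this from quasi-martingales, in the spirit of Kunen and Rosenthal \cite{KR}.

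\begin{prop}\label{cert}
There is a $\gamma<\omega_1$ such that every $y\in\mc G$ has a certificate $(f,\rho)$ with $\rho:\Lambda\to\gamma$.
\end{prop}

\begin{proof}
For $E\subseteq\Lambda$, let $\partial_yE$ be the set of those $(a,k,l)\in E$ with $p_y(a)\leq2$ for which there is a finite convex combination $\sum_ic_ib_i$ satisfying
\[ (b_i,k+1,l)\in E,\qquad p_y(b_i-a)>1/l,\qquad p_y\Big(a-\sum_ic_ib_i\Big)<2^{-k}. \]
The operation $\partial_y$ is monotone. The map $(y,E)\mapsto\partial_yE$ is Borel, since the $c_i$ may be taken rational.

\begin{nnclaim}
If $y\in\mc G$ and $\partial_yE=E$, then $E=\emptyset$.
\end{nnclaim}

Suppose that $(a,k,l)\in E$. Start from $g_k=a$, move to $b_i$ with probability $c_i$, and repeat. This gives simple random vectors $(g_n)_{n\geq k}$ with $p_y(g_n)\leq2$ and $p_y(g_{n+1}-g_n)>1/l$. The errors $z_n=g_n-\EE(g_{n+1}\mid g_k,\dots,g_n)$ satisfy $p_y(z_n)<2^{-n}$. Hence $g_n+\sum_{k\leq i<n}z_i$ is a uniformly bounded martingale which converges nowhere. This contradicts the RNP of $[y]$ and proves the Claim.

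\smallskip
Let $\Lambda^\alpha_y$ be the iterates of $\Lambda$ under $\partial_y$. We show that there is a $\gamma<\omega_1$ with $\Lambda^\gamma_y=\emptyset$ for all $y\in\mc G$. Suppose not. Then a linear order $\prec$ on $\NN$ is a well-order iff there are $y\in\mc G$ and nonempty sets $E_n\subseteq\Lambda$ such that
\[ E_n\subseteq\partial_yE_m\quad\text{whenever }m\prec n. \]
Indeed, for a well-order we take the sets $\Lambda_y^\alpha$ of a sufficiently long iteration. Conversely, if $n_1\succ n_2\succ\cdots$, then $\bigcup_iE_{n_i}$ is a nonempty fixed point of $\partial_y$, contrary to the Claim. So the set of well-orders of $\NN$ would be analytic, which is false.

Fix $y\in\mc G$, and let $\rho(\lambda)$ be the $\alpha<\gamma$ with $\lambda\in\Lambda^\alpha_y\setminus\Lambda^{\alpha+1}_y$. Given $\lambda=(a,k,l)$, put
\[ B=\{b\in V:\rho(b,k+1,l)\geq\rho(\lambda),\ p_y(b-a)>1/l\}. \]
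If $p_y(a)>2$ or $B=\emptyset$, let $f_\lambda=0$. Otherwise the $p_y$-distance from $a$ to $\conv B$ is at least $2^{-k}$. By the Hahn--Banach theorem there is an $f_\lambda$ with $|f_\lambda|\leq p_y$ and $f_\lambda(b-a)\leq-2^{-k}$ for all $b\in B$. This gives (C).
\end{proof}

\section{The universal space}\label{tree}

\subsection{Planting the tree}
Identify $f_\lambda$ with $(f_\lambda(e_i))_i\in[-1,1]^\NN$, and give $\gamma$ the discrete topology. Let $\mc G^+$ be the set of triples
\[ (y,f,\rho)\in\Bas_K\times([-1,1]^\NN)^\Lambda\times\gamma^\Lambda \]
such that $y\in\mc G$ and $(f,\rho)$ is a certificate for $y$. This set is analytic, and by Proposition \ref{cert} it projects onto $\mc G$.

Let $V_m=[-1,1]^m\cap4^{-m}\mathbb Z^m$. These finite subsets of $V$ increase with $m$. Every point of $[-1,1]^m$ is within $\ell_1$-distance $m4^{-m}\leq2^{-m}$ of $V_m$.

\begin{lem}\label{param}
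There is a map $\sigma\mapsto(y^\sigma,f^\sigma,\rho^\sigma)$ from $\NN^\NN$ onto $\mc G^+$ such that $\sigma|m=\tau|m$ implies
\begin{itemize}
\item[(a)] $\|y^\sigma_m-y^\tau_m\|\leq4^{-m}$;
\item[(b)] $|f^\sigma_{a,k,l}(e_i)-f^\tau_{a,k,l}(e_i)|\leq4^{-m}$ for all $a\in V_m$ and $i,k,l\leq m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h:\NN^\NN\to\mc G^+$ be a continuous surjection. For each $m$, conditions (a) and (b) involve finitely many continuous functions on $\mc G^+$. Starting from $N_\emptyset=\NN^\NN$, write each $N_t$ as a union of nonempty closed sets $N_{t^\frown i}$, $i\in\NN$, with repetitions allowed. By the Lindel\"of property we can arrange that, for $|t|=m\geq1$, the set $N_t$ has diameter at most $2^{-m}$ and the functions of stage $m$ oscillate by at most $4^{-m}$ on $h[N_t]$. Send $\sigma$ to the value of $h$ at the unique point of $\bigcap_mN_{\sigma|m}$.
\end{proof}

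Let $T$ be the set of nonempty finite sequences in $\NN$. For $t\in T$ fix a branch $\sigma_t\in\NN^\NN$ extending $t$, and put $y_t=y^{\sigma_t}_{|t|}$. We write $p_\sigma$ for $p_{y^\sigma}$.

A \emph{chain vector} is an element of $c_{00}(T)$ of the form $J_\sigma a=\sum_na(n)e_{\sigma|n}$, where $\sigma\in\NN^\NN$ and $a\in c_{00}$. Put
\[ q(J_\sigma a)=\max\Big\{\Big\|\sum_{n\in I}a(n)y_{\sigma|n}\Big\|:I\subseteq\NN\text{ is an interval}\Big\}. \]
This value does not depend on the branch used to represent the vector. Both $q(J_\sigma a)$ and $p_\sigma(a)$ are at least $\|a\|_\infty$, and by Lemma \ref{param}(a) they differ by at most $\|a\|_\infty/3$. Hence
\begin{equation}\label{equiv}
\tfrac34\,p_\sigma(a)\leq q(J_\sigma a)\leq\tfrac43\,p_\sigma(a).
\end{equation}

Let $Z$ be the completion of $c_{00}(T)$ under the norm
\[ \|x\|=\inf\Big\{\sum_{i=1}^nq(x_i):x=\sum_{i=1}^nx_i\text{ and each }x_i\text{ is a chain vector}\Big\}. \]
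This norm dominates the supremum norm. On the binary tree with $q=\|\cdot\|_\infty$, the same formula gives the stopping time space of \cite[Example 4.3]{Zoo}.

If $S\subseteq T$ is downward closed, then $P_S$ does not increase $q$, so $\|P_S\|\leq1$ on $Z$. Taking $S$ to be a branch, we see that $\|x\|=q(x)$ for chain vectors $x$. Note also that a linear map on $c_{00}(T)$ which is bounded by $cq$ on chain vectors has norm at most $c$.

The next lemma is the reason for coding certificates into the tree. It glues the functionals of all branches through a node into one functional on $Z$.

\begin{lem}\label{glue}
Let $t\in T$, $m=|t|$, and $\lambda=(a,k,l)$ with $a\in V_m$ and $k,l\leq m$. There is a $\varphi_{t,\lambda}\in Z^*$ with $\|\varphi_{t,\lambda}\|\leq2$ such that
\[ |\varphi_{t,\lambda}(J_\sigma b)-f^\sigma_\lambda(b)|\leq2^{-m}\|b\|_\infty\quad\text{for all }\sigma\supseteq t\text{ and }b\in c_{00}. \]
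\end{lem}

\begin{proof}
Define $\varphi=\varphi_{t,\lambda}$ by
\[ \varphi(e_u)=\begin{cases}f_\lambda^{\sigma_t}(e_{|u|})&\text{if }u\subseteq t,\\ f_\lambda^{\sigma_u}(e_{|u|})&\text{if }u\supseteq t,\\ 0&\text{otherwise.}\end{cases} \]
For $\sigma\supseteq t$, Lemma \ref{param}(b) gives
\[ \sum_i|\varphi(e_{\sigma|i})-f^\sigma_\lambda(e_i)|\leq m4^{-m}+\sum_{i>m}4^{-i}\leq2^{-m}. \]
This is the required estimate. By \eqref{equiv}, it implies $|\varphi|\leq(\frac43+\frac12)q\leq2q$ on chain vectors lying on branches through $t$. On any other branch, $\varphi$ sees only the initial part shared with $t$, so the same bound holds.
\end{proof}

\subsection{Martingales climbing the tree}
A martingale in $Z$ may spread each of its values over many branches. We now show that it is enough to study martingales which do not. A \emph{climbing martingale} is a $Z$-valued martingale $(Y_n)$ with respect to finite $\sigma$-algebras $(\Sigma_n)$, together with $\Sigma_n$-measurable random nodes $s_n\in T\cup\{\emptyset\}$, such that
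\[ s_n\subseteq s_{n+1},\qquad\supp Y_n\subseteq\{t\in T:t\subseteq s_n\},\qquad\|Y_n\|\leq1. \]

\begin{lem}\label{lift}
If every climbing martingale converges a.e., then $Z$ has the RNP.
\end{lem}

\begin{proof}
Let $\mc D_n$ be the $n$th dyadic partition of $[0,1]$. Let $(M_n)_{n\geq1}$ be a dyadic martingale in $Z$ with $\|M_n\|\leq1/2$. We must show that it converges in $L_1$.

Put $d_1=M_1$ and $d_n=M_n-M_{n-1}$ for $n>1$. Choose finite downward closed sets $S_1\subseteq S_2\subseteq\dots\subseteq T$ such that $\|d_n-P_{S_n}d_n\|\leq2^{-n-2}$ everywhere. Then $\sum_{j\leq n}P_{S_j}d_j$ is a martingale, and it differs from $M_n$ by a uniformly convergent sequence. So we may assume instead that $\|M_n\|<1$ and that all values of $M_n$ are supported in $S_n$.

For a node or branch $\tau$, let $r_n(\tau)$ be the longest initial segment of $\tau$ in $S_n\cup\{\emptyset\}$. Note that $r_n\circ r_{n+1}=r_n$.

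Fix $N$. Each value of $M_N$ is a finite convex combination of chain vectors of norm at most $1$. So, on an extension of the probability space, there are a finitely-valued random branch $\tau$ and a simple random vector $\xi$ supported on $\tau$ such that $\|\xi\|\leq1$ and $\EE(\xi\mid\mc D_N)=M_N$. For $n\leq N$, $A\in\mc D_n$ and $s\in S_n\cup\{\emptyset\}$, put
\[ w_n(A,s)=\PP\big(A\cap\{r_n(\tau)=s\}\big),\qquad v_n(A,s)=\EE\big(\xi\,\chi_{A\cap\{r_n(\tau)=s\}}\big). \]
These quantities have the following properties:
\begin{itemize}
\item[(a)] For $n<N$, $w_n(A,s)$ is the sum of $w_{n+1}(A',s')$ over all $A'\subseteq A$ and all $s'$ with $r_n(s')=s$. The same holds for $v_n$.
\item[(b)] $\sum_sw_n(A,s)$ is the length of $A$, and $\sum_sv_n(A,s)=\int_AM_n$.
\item[(c)] $v_n(A,s)$ is supported in $\{t:t\subseteq s\}$, and $\|v_n(A,s)\|\leq w_n(A,s)$.
\end{itemize}
Only the statement about the support needs an argument. Let $t\notin S_n$. If $\xi(t)\neq0$, then $t\subseteq\tau$, and so $r_n(\tau)=r_n(t)$. Therefore the $t$-coordinate of $v_n(A,s)$ vanishes for $s\neq r_n(t)$. By (b), for $s=r_n(t)$ it equals the $t$-coordinate of $\int_AM_n$, which is also $0$. Now let $t\in S_n$. Then $\xi(t)\neq0$ forces $t\subseteq r_n(\tau)$. This proves (c).

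For each $n$, the data $(w_n,v_n)$ range over a compact set which does not depend on $N$. Letting $N\to\infty$ along a diagonal subsequence, we obtain $w_n$ and $v_n$ satisfying (a)--(c) for all $n$.

By (a) and (b), there is a random sequence $(A_n,s_n)$ with $A_{n+1}\subseteq A_n$ and $r_n(s_{n+1})=s_n$, whose $n$th term has distribution $w_n$. Let $\Sigma_n$ be generated by this term, which determines the earlier ones. Put
\[ Y_n=\frac{v_n(A_n,s_n)}{w_n(A_n,s_n)}, \]
with $Y_n=0$ on null atoms. By (a) and (c) this is a climbing martingale, so it converges in $L_1$ to some $Y$. By (b), $(A_n)$ is distributed as the sequence of dyadic intervals around a uniform point of $[0,1]$, and $\EE(Y\mid A_n)$ is the value of $M_n$ on $A_n$. Conditional expectations of a fixed integrable function along a filtration converge in $L_1$. Hence so does $(M_n)$.
\end{proof}

\begin{prop}\label{rnp}
The space $Z$ has the RNP.
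\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lift}, some climbing martingale $(Y_n,s_n)$ diverges with positive probability. Every coordinate of $(Y_n)$ is a bounded real martingale, so $(Y_n)$ converges a.e.\ on the event that $(s_n)$ is eventually constant. Hence there is an $l\in\NN$ for which the event
\[ B=\Big\{|s_n|\to\infty\ \text{ and }\ \limsup_{m,n\to\infty}\|Y_m-Y_n\|>8/l\Big\} \]
has positive probability. On $B$, for every $x\in Z$ we have $\|Y_n-x\|>4/l$ infinitely often. By L\'evy's zero--one law, $\PP(B\mid\Sigma_n)\to1$ a.e.\ on $B$.

We shall choose times $n_l<n_{l+1}<\cdots$ and non-null sets $G_l\supseteq G_{l+1}\supseteq\cdots$, where $G_k$ is an atom of $\Sigma_{n_k}$. Once $G_k$ is chosen, we use the following notation:
\begin{itemize}
\item $x_k$ and $t_k$ are the values of $Y_{n_k}$ and $s_{n_k}$ on $G_k$, and $m_k=|t_k|$;
\item $b_k\in[-1,1]^{m_k}$ lists the coordinates of $x_k$ along $t_k$;
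\item $a_k\in V_{m_k}$ satisfies $\|a_k-b_k\|_1\leq2^{-m_k}$;
\item $\varphi_k=\varphi_{t_k,(a_k,k,l)}$ is the functional from Lemma \ref{glue}.
\end{itemize}
We require, for all $k\geq l$,
\begin{gather}
\PP(B\mid G_k)>1-2^{-k-4}\quad\text{and}\quad m_k\geq k+4,\label{one}\\
\|x_{k+1}-x_k\|>4/l\quad\text{and}\quad\varphi_k(x_{k+1}-x_k)>-2^{-k-1}.\label{two}
\end{gather}
The second inequality in \eqref{one} ensures that $\varphi_k$ is defined.

L\'evy's law provides $G_l$. Suppose that $G_k$ has been chosen, and put $\eta=2^{-k-4}$. On $G_k$, let $\theta$ be the first time $n>n_k$ at which
\[ \|Y_n-x_k\|>4/l,\qquad\PP(B\mid\Sigma_n)>1-2^{-k-5},\qquad|s_n|\geq k+5. \]
This stopping time is finite a.e.\ on $B\cap G_k$. So $\PP(\theta\leq N\mid G_k)>1-\eta$ for some $N$.

The random variable $\varphi_k(Y_{\min(\theta,N)}-x_k)$ has mean $0$ on $G_k$, and it is bounded by $4$. If it were at most $-8\eta$ a.e.\ on $\{\theta\leq N\}$, its mean would be at most $-8\eta(1-\eta)+4\eta<0$. Hence, for some $n\leq N$, there is a non-null atom of $\Sigma_n$ inside $G_k\cap\{\theta=n\}$ on which $\varphi_k(Y_n-x_k)>-8\eta=-2^{-k-1}$. We take this atom as $G_{k+1}$ and put $n_{k+1}=n$. This completes the recursion.

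\smallskip
The nodes $t_k$ increase to a branch $\sigma$, and $x_k=J_\sigma b_k$ for all $k$. We check the three hypotheses of (C) for the certificate of this branch. By \eqref{equiv},
\[ p_\sigma(a_k)\leq\tfrac43+2^{-m_k}\leq2. \]
The vectors $a_{k+1}-a_k$ and $b_{k+1}-b_k$ differ by at most $2^{-k-3}$ in the $\ell_1$-norm. Since $k\geq l$, \eqref{equiv} and \eqref{two} give
\[ p_\sigma(a_{k+1}-a_k)\geq3/l-2^{-k-3}>1/l. \]
Finally, $\|b_{k+1}-b_k\|_\infty\leq2$, so Lemma \ref{glue} and \eqref{two} give
\begin{align*}
f^\sigma_{a_k,k,l}(a_{k+1}-a_k)&\geq f^\sigma_{a_k,k,l}(b_{k+1}-b_k)-2^{-k-3}\\
&\geq\varphi_k(x_{k+1}-x_k)-2^{-k-2}>-2^{-k}.
\end{align*}
By (C), the ordinals $\rho^\sigma(a_k,k,l)$, $k\geq l$, are strictly decreasing. This is a contradiction.
\end{proof}

\subsection{Isometric copies}
By \eqref{equiv}, the space $Z$ contains an isomorphic copy of $[y]$ for every $y\in\mc G$. One renorming makes all these copies isometric, provided that we store the errors $y^\sigma_n-y_{\sigma|n}$ in an extra copy of $\ell_1$.

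\begin{proof}[Proof of Theorem \ref{bases}]
The map $e_t\mapsto y_t$ is bounded by $q$ on chain vectors, so it extends to a contraction $R:Z\to C(2^\NN)$. Fix a quotient map $Q:\ell_1\to C(2^\NN)$. Equip $Z\oplus\ell_1$ with the equivalent norm
\[ |(z,u)|=\max\Big\{\frac{\|z\|+\|u\|_1}{2K},\ \|Rz+Qu\|\Big\}. \]
This space is separable, and it has the RNP by Proposition \ref{rnp}.

Let $y\in\mc G$, and take $\sigma$ with $y=y^\sigma$. By Lemma \ref{param}(a), there are $u_n\in\ell_1$ with $Qu_n=y^\sigma_n-y_{\sigma|n}$ and $\|u_n\|_1\leq2\cdot4^{-n}$. For $a\in c_{00}$, send $x=\sum_na(n)y^\sigma_n$ to
\[ (z,u)=\Big(J_\sigma a,\ \sum_na(n)u_n\Big). \]
Then $Rz+Qu=x$, and
\[ \|z\|+\|u\|_1\leq\tfrac43\,p_\sigma(a)+\tfrac23\|a\|_\infty\leq2K\|x\|. \]
Hence $|(z,u)|=\|x\|$, and the map extends to an isometric embedding of $[y]$.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{index}.

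\section{Back to the Zoo}\label{back}

We now prove Theorem \ref{zoo}. We need two results of \cite{Zoo}.

\begin{fact}[{\cite[Theorems 3.3 and 4.14]{Zoo}}]\label{zoofact}\leavevmode
\begin{itemize}
\item[(a)] $X_{\mc F}$ has the Schur property iff, for every normalized block sequence $(x_j)$ with supports in $\mc F$, there is a set $A$ such that $[A]^{<\infty}\subseteq\mc F$ and $\limsup_j\|P_Ax_j\|_{\mc F}>0$.
\item[(b)] Let $Y$ have a normalized $1$-unconditional basis, and let $I_n$ be disjoint sets with $|I_n|=2^{n+1}$. Let $\mc F$ consist of the finite sets $F\subseteq\bigcup_nI_n$ with $(|F\cap I_n|/|I_n|)_n\in B_{Y^*}$. Then $X_{\mc F}$ contains an isomorphic copy of $Y$.
\end{itemize}
\end{fact}

Here $[A]^{<\infty}$ is the family of finite subsets of $A$.

\subsection{Tsirelson spaces on the branches}
Let $\mc M$ be a hereditary family of finite subsets of $\NN$. Following Argyros and Deliyanni \cite{ADe}, let $T_{\mc M}$ be the completion of $c_{00}$ under the least norm satisfying
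\[ \|a\|_{\mc M}=\max\Big\{\|a\|_\infty,\ \frac12\sup_{\{n_1<\dots<n_j\}\in\mc M}\sum_{i=1}^j\|P_{[n_i,n_{i+1})}a\|_{\mc M}\Big\}, \]
where $n_{j+1}=\infty$. The basis is normalized and $1$-unconditional. On $\RR^n$, this norm and the dual norm $\|\cdot\|^*_{\mc M}$ depend only on which subsets of $\{1,\dots,n\}$ lie in $\mc M$. The following facts are known (see \cite{ADe,Ku3}); we include the short proof.

\begin{lem}\label{tsi}\leavevmode
\begin{itemize}
\item[(a)] Let $\{n_1<\dots<n_j\}\in\mc M$. If $u_i$ is supported in $[n_i,n_{i+1})$ and $\|u_i\|^*_{\mc M}\leq1$ for $i\leq j$, then $\|u_1+\dots+u_j\|^*_{\mc M}\leq2$.
\item[(b)] If $\mc M$ is compact, then $T_{\mc M}$ does not contain $\ell_1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition.

For (b), let $W$ be the least set which contains $0$ and all $\pm e_n^*$, and which contains $\frac12(g_1+\dots+g_j)$ whenever the $g_i\in W$ are supported as in (a). This set is norming and closed under restrictions to intervals. Let $\overline W$ be its weak$^*$ closure.

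We claim that every $g\in\overline W$ has a tail $P_{[n,\infty)}g$ in $\frac12\overline W$. This is clear if $g$ is finitely supported. Otherwise $g$ is a limit of functionals $\frac12\sum_ig_i^r$ built along sets $E_r\in\mc M$. We may assume that $E_r\to E\in\mc M$. The set $E$ is finite, and it is nonempty because $g\neq0$. With $n=\max E$ and $j=|E|$, we get $P_{[n,\infty)}g=\frac12\lim_rg^r_j$, as claimed.

By iteration, the tails of each $g\in\overline W$ tend to $0$ in norm. So every bounded block sequence tends to $0$ pointwise on $\overline W$, and it is weakly null by dominated convergence. Thus the basis is shrinking.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{zoo}]
The first set is $\mathbf\Pi^1_2$ by Fact \ref{zoofact}(a). So is the second, because $\ell_1$-saturation says that every normalized block sequence has a further block sequence equivalent to the basis of $\ell_1$.

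Let $\Gamma\subseteq2^\NN$ be a $\mathbf\Pi^1_2$ set. To prove both remaining assertions, it suffices to find a continuous map $z\mapsto\mc F_z$ such that $X_{\mc F_z}$ has the Schur property for $z\in\Gamma$ and is not $\ell_1$-saturated for $z\notin\Gamma$.

Take a closed set $\Phi\subseteq2^\NN\times2^\NN\times\NN^\NN$ with
\[ z\in\Gamma\iff\forall\sigma\in2^\NN\ \exists\nu\in\NN^\NN\ (z,\sigma,\nu)\in\Phi. \]
Let $\mc M_{z,\sigma}$ consist of $\emptyset$ and of those $\{n_1<\dots<n_j\}$ for which $(z|j,\sigma|j,u)$ extends to a member of $\Phi$ for some $u\in\NN^j$ with $u(i)\leq n_i$ for all $i$. This family is hereditary. Its members inside $\{1,\dots,n\}$ depend only on $z|n$ and $\sigma|n$.

Suppose that $(z,\sigma,\nu)\in\Phi$ and that $H=\{h_1<h_2<\cdots\}$ satisfies $h_i\geq\nu(i)$ for all $i$. Then $[H]^{<\infty}\subseteq\mc M_{z,\sigma}$. If there is no $\nu$ with $(z,\sigma,\nu)\in\Phi$, then by K\"onig's lemma no infinite $H$ satisfies this inclusion, so $\mc M_{z,\sigma}$ is compact.

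For each nonempty $t\in2^{<\NN}$ take a set $I_t$ with $|I_t|=2^{|t|+1}$, these sets being pairwise disjoint. We say that the points of $I_t$ have \emph{level} $|t|$, and we identify $\Omega=\bigcup_tI_t$ with $\NN$. For a finitely supported function $u$ on the nodes and a finite $F\subseteq\Omega$, put
\[ |u|_z=\sup_{\sigma\in2^\NN}\big\|(u(\sigma|n))_n\big\|^*_{\mc M_{z,\sigma}},\qquad d_F(t)=\frac{|F\cap I_t|}{|I_t|}. \]
Let $\mc F_z=\{F:|d_F|_z\leq1\}$. This is a hereditary cover of $\Omega$. Whether $F\in\mc F_z$ depends only on $z|n$, where $n$ is the largest level met by $F$. So $z\mapsto\mc F_z$ is continuous.

\smallskip
\textbf{Case 1:} $z\notin\Gamma$.
Choose $\sigma$ such that $\mc M=\mc M_{z,\sigma}$ is compact. For $F\subseteq\bigcup_nI_{\sigma|n}$, the supremum defining $|d_F|_z$ is attained at $\sigma$, because any other branch sees only an initial part of $d_F$, with the same norm. By Fact \ref{zoofact}(b), $X_{\mc F_z}$ contains $T_{\mc M}$. By Lemma \ref{tsi}(b), it is not $\ell_1$-saturated.

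\smallskip
\textbf{Case 2:} $z\in\Gamma$.
We verify the condition in Fact \ref{zoofact}(a). Let $(x_j)$ be a normalized block sequence with supports $F_j\in\mc F_z$. Then $\|x_j\|_1=1$. Each level is finite, so the least level met by $F_j$ tends to infinity. Define probability measures on $2^\NN$ by
\[ \mu_j=\sum_t\|P_{I_t}x_j\|_1\,\delta_{t^\frown(0,0,\dots)}. \]
Passing to a subsequence, we may assume that $\mu_j\to\mu$ in the weak$^*$ topology.

By the Jankov--von Neumann theorem, there is a $\mu$-measurable map $\sigma\mapsto\nu_\sigma$ with $(z,\sigma,\nu_\sigma)\in\Phi$. Choose $H=\{h_1<h_2<\cdots\}$ so that $\mu\{\sigma:\nu_\sigma(i)>h_i\}<2^{-i-1}$ for every $i$. Let $L$ be the set of those $\sigma$ with $\nu_\sigma(i)\leq h_i$ for all $i$. Then $\mu(L)>1/2$, and $[H]^{<\infty}\subseteq\mc M_{z,\sigma}$ for every $\sigma\in L$.

The sets $L_n=\{\tau:\tau|n=\sigma|n\text{ for some }\sigma\in L\}$ are clopen and contain $L$. So we can choose $n_1<n_2<\cdots$ in $H$ and $j_1<j_2<\cdots$ such that the levels met by $F_{j_i}$ lie in $[n_i,n_{i+1})$ and $\mu_{j_i}(L_{n_i})>1/2$. Let $u_i$ be the restriction of $d_{F_{j_i}}$ to those nodes $t$ for which $t|n_i$ extends to a member of $L$. Then $|u_i|_z\leq1$.

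\begin{nnclaim}
$|u_1+\dots+u_m|_z\leq3$ for every $m$.
\end{nnclaim}

Let $\tau$ be a branch meeting the support of the sum, and let $i\leq m$ be the last index such that $\tau$ meets $\supp u_i$. Then $\tau|n_i=\sigma|n_i$ for some $\sigma\in L$. The function $u_1+\dots+u_{i-1}$ lives below level $n_i$, so its norm along $\tau$ equals its norm along $\sigma$. The latter is at most $2$ by Lemma \ref{tsi}(a). The term $u_i$ adds at most $1$. This proves the Claim.

\smallskip
For each $i$ and each $t\in\supp u_i$, select the $\lceil|F_{j_i}\cap I_t|/6\rceil$ points of $F_{j_i}\cap I_t$ at which $|x_{j_i}|$ is largest. Let $A$ be the set of all selected points. If $F\subseteq A$ is finite, then for some $m$ and all $t$,
\[ d_F(t)\leq\tfrac16(u_1+\dots+u_m)(t)+2^{-|t|-1}. \]
The last term sums to $1/2$ along each branch, so $|d_F|_z\leq\frac36+\frac12=1$. Thus $[A]^{<\infty}\subseteq\mc F_z$. Finally,
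\[ \|P_Ax_{j_i}\|_{\mc F_z}=\|P_Ax_{j_i}\|_1\geq\tfrac16\,\mu_{j_i}(L_{n_i})>\tfrac1{12} \]
for every $i$. Hence $X_{\mc F_z}$ has the Schur property.
\end{proof}

\section{Further questions}\label{questions}

The ordinal $\gamma$ in Proposition \ref{cert} comes from a boundedness argument, which gives no estimate for the index of the universal space.

\begin{que}
Given $\alpha<\omega_1$, what is the least dentability index of a separable space containing all separable spaces $X$ with $D(X)\leq\alpha$?
\end{que}

Lemma \ref{lift} and Proposition \ref{cert} rely on convexity, and they do not apply when slices are replaced by weakly open sets.

\begin{que}
Is the class of separable spaces with the point of continuity property strongly bounded?
\end{que}

Our construction leaves the Zoo even when all the given spaces belong to it. One may hope for a relative version of the universal family of \cite[Proposition 4.17]{Zoo}.

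\begin{que}
Let $\mc A\subseteq\mathrm{FHC}$ be an analytic set of families whose spaces contain no copies of $c_0$. Is there an $\mc F\in\mathrm{FHC}$ such that $X_{\mc F}$ contains no copy of $c_0$ and every member of $\mc A$ is isomorphic to a restriction of $\mc F$?
\end{que}

\begin{thebibliography}{99}

\bibitem{ADe} S.~A. Argyros and I. Deliyanni, \emph{Banach spaces of the type of Tsirelson}, preprint, 1992.

\bibitem{AD} S.~A. Argyros and P. Dodos, \emph{Genericity and amalgamation of classes of Banach spaces}, Adv. Math. 209 (2007), 666--748.

\bibitem{Zoo} P. Borodulin-Nadzieja, B. Farkas, S. Jachimek and A. Pelczar-Barwacz, \emph{The Zoo of combinatorial Banach spaces}, arXiv:2404.01733 (2024).

\bibitem{Bos} B. Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem{Bou} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

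\bibitem{BP} J. Bourgain and G. Pisier, \emph{A construction of $\mc L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. 14 (1983), 109--123.

\bibitem{CG} J.~M.~F. Castillo and M. Gonz\'alez, \emph{Three-space problems in Banach space theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem{DM} R. Deville and \'E. Matheron, \emph{Infinite games, Banach space geometry and the eikonal equation}, Proc. London Math. Soc. 95 (2007), 49--68.

\bibitem{DU} J. Diestel and J.~J. Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Dod} P. Dodos, \emph{On classes of Banach spaces admitting ``small'' universal spaces}, Trans. Amer. Math. Soc. 361 (2009), 6407--6428.

\bibitem{DF} P. Dodos and V. Ferenczi, \emph{Some strongly bounded classes of Banach spaces}, Fund. Math. 193 (2007), 171--179.

\bibitem{DLA} P. Dodos and J. Lopez-Abad, \emph{On unconditionally saturated Banach spaces}, Studia Math. 188 (2008), 175--191.

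\bibitem{JRZ} W.~B. Johnson, H.~P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KR} K. Kunen and H.~P. Rosenthal, \emph{Martingale proofs of some geometrical results in Banach space theory}, Pacific J. Math. 100 (1982), 153--175.

\bibitem{Ku1} O. Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. 234 (2016), 121--148.

\bibitem{Ku2} O. Kurka, \emph{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, Proc. Amer. Math. Soc. 144 (2016), 4273--4277.

\bibitem{Ku3} O. Kurka, \emph{Tsirelson-like spaces and complexity of classes of Banach spaces}, RACSAM 112 (2018), 1101--1123.

\bibitem{Lan} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM 100 (2006), 209--235.

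\bibitem{Pel} A. Pe\l czy\'nski, \emph{Universal bases}, Studia Math. 32 (1969), 247--268.

\end{thebibliography}
\end{document}
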